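\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=1.3in,right=1.3in,bottom=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\End}{\textnormal{End}}
\newcommand{\rk}{\textnormal{rk}\,}

\title[Runge-Kutta stages for polynomial equations]{The number of Runge-Kutta stages for polynomial equations via the Jordan plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth of the number of stages that an explicit Runge-Kutta method needs in order to have order $p$ on all systems with a polynomial right-hand side of degree at most $d$. For every $d\ge2$ it is $p\log p$. More precisely, it is $d\,p\log p$ up to absolute constants, uniformly in $2\le d\le p^{1/6}$. The lower bound extends to diagonally implicit methods.

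The upper bound comes from an explicit construction with rational coefficients. For the lower bound, we view groups of consecutive stages as modules over the algebra generated by multiplication by $x$ and integration. Each dyadic scale in such a module forces new linear dependencies among the stages.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this article, we ask how many evaluations of the right-hand side a Runge-Kutta method needs in order to reach order $p$ for systems
\begin{equation}\label{ode}
y'=f(y),\qquad y(0)=y_0,
\end{equation}
where $f$ is a polynomial map of given degree $d$. A method with $s$ stages consists of $A=(a_{ij})\in\R^{s\times s}$ and $b\in\R^s$, and its step of size $h$ is
\begin{equation}\label{rk}
Y_i=y_0+h\sum_{j=1}^sa_{ij}f(Y_j),\qquad y^h=y_0+h\sum_{i=1}^sb_if(Y_i).
\end{equation}
It is explicit if $A$ is strictly lower triangular, and diagonally implicit if $A$ is lower triangular. For background we refer to \cite[Chapter II]{HNW93}.

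\medskip

Without a restriction on $A$, order $p$ is reached with $\lceil p/2\rceil$ stages \cite{But64}. For explicit methods and general smooth $f$, the least number of stages is a classical problem. Butcher's barriers \cite{But65,But85} give $s\ge p+1$, $p+2$, $p+3$ for $p\ge5$, $7$, $8$, respectively. The strongest asymptotic lower bound that we know of in the literature, also due to Butcher \cite{But75}, has the form $p+c\log p$. In the other direction, Gragg's extrapolation \cite{Gra65} gives $p^2/4+1$ stages for even $p$, and the recent construction of He and Huang \cite{HH26} has the same leading term.

\medskip

Many systems of interest are polynomial, and often quadratic: examples are mass-action kinetics, Lotka-Volterra systems and Galerkin truncations of the Navier-Stokes equations. Iserles, Ramaswami and Sofroniou \cite{IRS98} showed that quadratic systems impose fewer order conditions, and designed methods that exploit this. Tsitouras and Famelis \cite{TF08} did so for diagonally implicit methods. These works concern fixed low orders. As $p\to\infty$, the case $d=1$ is elementary, with answer $p$. For $d\ge2$ we are not aware of any earlier superlinear lower bound or subquadratic upper bound. We close this gap by showing that the answer is of order $d\,p\log p$, see Theorem \ref{main}.

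\medskip

Our construction transfers two techniques from computer algebra to the format \eqref{rk}. These are precision doubling for power series solutions, as in Brent and Kung \cite{BK78}, and the dyadic on-line multiplication of Fischer and Stockmeyer \cite{FS74}, developed for power series by van der Hoeven \cite{vdH02}.

\medskip

The main part of the paper is the lower bound. Collecting a contribution from every dyadic scale is familiar from cell-probe lower bounds for on-line convolution, see Clifford and Jalsenius \cite{CJ11}. Playing diagonal matrices against nilpotent ones is familiar from bilinear complexity, see \cite[Chapter 17]{BCS97}. We do not use results from either area, because a Runge-Kutta method is only required to be accurate at the end of the step, and only up to $O(h^{p+1})$. The algebra that we work with is the Jordan plane, whose finite-dimensional modules are known to split according to eigenvalues, see Iyudu \cite{Iyu14}. We prove the variant that we need. To obtain the factor $d$, we separate points by products of linear forms after partitioning them into independent sets, as Nagel and Trok \cite{NT20} do for Segre's regularity bound. The only result that we quote without proof is the Rado-Horn theorem, stated in Subsection \ref{Sexcess}.

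\section{Motivation and interpretation of the main result}

\subsection{Order in degree $d$}
\mbox{}

We say that $(A,b)$ has \emph{order $p$ in degree $d$} if
\begin{equation*}
y^h-y(h)=O(h^{p+1})\quad\mbox{as }h\to0
\end{equation*}
for every dimension $q$, every polynomial map $f\colon\R^q\to\R^q$ of degree at most $d$, and every $y_0\in\R^q$. We denote by $s_d(p)$ the least number of stages of an explicit method with this property.

\subsection{Seeking a construction}
\mbox{}

The Taylor coefficients of the solution $y(x)=\sum_ky_kx^k$ satisfy\footnote{We write $[x^k]$ for the coefficient of $x^k$.}
\begin{equation}\label{taylor}
(k+1)\,y_{k+1}=[x^k]\,f(y(x)).
\end{equation}
If $f$ is a polynomial, then so is $f(P(x))$ for every polynomial curve $P$. Its coefficients can then be extracted from values of $f$ by interpolation, without any error. Evaluating \eqref{taylor} separately for each $k$ would cost about $dp^2$ stages. We instead let a block of $m$ known coefficients act on the next $m$ unknown ones in a single interpolation. Each of the $\log_2p$ dyadic block lengths then costs $O(dp)$ stages.

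\subsection{Seeking an obstruction}
\mbox{}

Let $I$ denote integration from $0$. On suitable test equations, the order conditions say that $A$ imitates $I$, and that certain diagonal matrices $C_j$ imitate multiplication by $x^j$. Reading off the $i$-th diagonal entries of $C_1,\dots,C_L$ turns stage $i$ into a point $\chi_i$.

\medskip

Suppose, as an idealization, that a group of consecutive stages imitates the module $\C[x]/(x^L)$. Then its points $\chi_i$ must span $L$ osculating directions of the moment curve $(1,x,\dots,x^L)$ at $x=0$. Since $A$ is triangular, the group splits into two halves, each of which imitates $\C[x]/(x^{L/2})$. Both halves span the same $L/2$ directions, so there are $L/2$ linear dependencies between them. Iterating this gives about $L\log L$ dependencies, and hence as many stages.

\medskip

An actual method need not compute Taylor coefficients exactly or in their natural order, and it may revise them many times. We show that each stage changes its role at most twice as the accuracy increases. By averaging, most groups of stages then carry a true module structure, to which a version of the above argument applies.

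\subsection{Main result}
\mbox{}

\begin{theorem}\label{main}
Let $d\ge2$.

\medskip

i) For every $p\ge3$ there is an explicit method with rational coefficients and at most
\begin{equation*}
8\,d\,p\log_2p
\end{equation*}
stages that has order $p$ in degree $d$. For $f$ of degree at most $d$, its output is exactly the Taylor polynomial $\sum_{k\le p}h^ky_k$.

\medskip

ii) There is an absolute constant $p_0$ such that, for $p\ge p_0$ and $d\le p^{1/6}$, every explicit or diagonally implicit method of order $p$ in degree $d$ has more than
\begin{equation*}
2^{-16}\,d\,p\log_2p
\end{equation*}
stages.

\medskip

In particular, $s_d(p)=\Theta(d\,p\log p)$ uniformly in $2\le d\le p^{1/6}$, and $s_d(p)=\Theta(p\log p)$ for every fixed $d\ge2$.
\end{theorem}

Thus the passage from linear to quadratic equations costs a logarithm, and diagonal implicitness saves at most a constant factor. A method of classical order $p$ has order $p$ in every degree. Part \textit{ii)} with $d=\lfloor p^{1/6}\rfloor$ therefore shows that such a method needs more stages, by a power of $p$, than any fixed degree requires.

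\medskip

The statement is asymptotic: $p_0$ is very large, and the methods in \textit{i)} are not designed with rounding errors in mind. We do not determine $s_d(p)$ for $d>p^{1/6}$. The dimension of the test systems in \textit{ii)} grows with $p$.

\subsection{Outline of the paper}
\mbox{}

Section \ref{Sconstr} proves part \textit{i)} and is independent of the rest. In Section \ref{Sfilt} we map the stage space to polynomials, and introduce the quiet windows, on which $x$ and $I$ act up to a bounded degree. Section \ref{Smod} removes this degree bound and defines two invariants of a window, its depth $\delta$ and its multiplicity $\nu$. In Section \ref{Smat} we convert these invariants into a count of stages and prove part \textit{ii)}. The operator identities that we need are collected in the appendix.

\section{The construction}\label{Sconstr}

\subsection{Available vectors}
\mbox{}

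Replacing $f$ by $hf$ multiplies $y_k$ by $h^k$ and reduces \eqref{rk} to the case $h=1$, which we assume in this section. We build the method by appending stages. A vector is \emph{available} if it is a linear combination of the values $f(Y_i)$ at the stages built so far, with rational coefficients that do not depend on $f$, $y_0$ or the dimension. If $v$ is available, then $y_0+v$ may serve as the next stage, or as the output.

\begin{lemma}\label{Linterp}
Let $P(x)=y_0+\sum_{k=1}^nv_kx^k$ with available $v_k$. Then $dn+1$ further stages make all coefficients of $f(P(x))$ available.
\end{lemma}

\begin{proof}
The degree of $f(P(x))$ is at most $dn$. Use the stages $P(0),\dots,P(dn)$ and Lagrange interpolation.
\end{proof}

\subsection{The action of a block}
\mbox{}

We write $y^{<n}(x):=\sum_{k<n}y_kx^k$ and $f'(y(x))=\sum_jD_jx^j$.

\begin{lemma}\label{Lblock}
Let $B=\{l,\dots,l+m-1\}$. Suppose that $y_1,\dots,y_{2m-1}$, the $y_j$ with $j\in B$, and the coefficients of $f(y^{<2m})$ are available. Then $3dm$ further stages make available
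\begin{equation}\label{block}
\sum_{j\in B,\;j\le k}D_{k-j}\,y_j\qquad\mbox{for all }l\le k<l+2m.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z(x):=\sum_{r<m}y_{l+r}x^r$ and $P:=y^{<2m}+x^{2m}Z$. Since $f'(y^{<2m})\equiv f'(y)$ modulo $x^{2m}$, we have
\begin{equation*}
f(P)-f(y^{<2m})\equiv x^{2m}f'(y)Z\mod x^{4m}.
\end{equation*}
Hence \eqref{block} is the coefficient of $x^{2m+k-l}$ on the left-hand side. Apply Lemma \ref{Linterp} to $P$, which has degree at most $3m-1$.
\end{proof}

\subsection{Proof of Theorem \ref{main} \textit{i)}}
\mbox{}

The first stage makes $y_1=f(y_0)$ available. We then perform rounds indexed by $n=2,4,8,\dots$. Round $n$ starts with $y_1,\dots,y_{n-1}$ available and produces $y_n,\dots,y_{2n}$.

\medskip

The round begins by applying Lemma \ref{Linterp} to $y^{<n}$, at a cost of at most $dn$ stages. By \eqref{taylor} this yields $y_n$. Expanding $f$ around $y^{<n}$, we also obtain from \eqref{taylor}
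\begin{equation}\label{newton}
(k+1)\,y_{k+1}=[x^k]\,f(y^{<n})+\sum_{j=n}^kD_{k-j}\,y_j\qquad\mbox{for }n\le k<2n.
\end{equation}
A \emph{dyadic block} is a set $\{l,\dots,l+m-1\}\subset\{n,\dots,2n-1\}$, where $m\le n/2$ is a power of two that divides $l$. We go through $k=n,\dots,2n-1$. Once $y_k$ is available, we apply Lemma \ref{Lblock} to all dyadic blocks with largest element $k$. The coefficients of $f(y^{<2m})$ were computed at the beginning of round $2m\le n$, so the lemma applies.

\medskip

The binary expansion of $k-n$ partitions $\{n,\dots,k-1\}$ into dyadic blocks of strictly decreasing lengths, and each of them satisfies $k<l+2m$. Together with the block $\{k\}$, they express the sum in \eqref{newton} through vectors of the form \eqref{block} that are already available. Hence $y_{k+1}$ is available, and we may continue.

\medskip

Each of the $\log_2n$ block lengths costs $3dn$ stages, so round $n$ costs at most $dn(1+3\log_2n)$. After the rounds with $n<p$, all of $y_1,\dots,y_p$ are available, and we output $y_0+\dots+y_p$. These $n$ sum to at most $2p-4$. The total number of stages is thus at most
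\begin{equation*}
1+(2p-4)\,d\,(1+3\log_2p)\le8\,d\,p\log_2p.
\end{equation*}
This proves part \textit{i)}.\qed

\section{The filtration structure}\label{Sfilt}

From now on, $(A,b)$ is a method with $s$ stages and order $p$ in degree $d\ge2$, and $A$ is lower triangular. All vector spaces are complex.

\subsection{Order conditions in terms of multi-indices $\alpha$}
\mbox{}

Let $\one=(1,\dots,1)^T$. For $j\ge1$, let $C_j$ be the diagonal matrix with diagonal $j!A^j\one$. For a multi-index $\alpha=(\alpha(j))_{j\ge1}$ we set
\begin{equation*}
C^\alpha:=\prod_jC_j^{\alpha(j)},\qquad\|\alpha\|:=\sum_jj\,\alpha(j).
\end{equation*}
We call $\alpha$ \emph{admissible} if $\sum_j\alpha(j)\le d-1$. On $\C[x]$ we consider the operator $(I\varphi)(x):=\int_0^x\varphi$, and we identify polynomials with multiplication operators. The next lemma is a special case of Butcher's order conditions \cite{But63}.

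\begin{lemma}\label{Lorder}
If $\alpha_1,\dots,\alpha_k$ are admissible and $k+\sum_i\|\alpha_i\|\le p$, then
\begin{equation}\label{order}
b^TC^{\alpha_1}AC^{\alpha_2}\cdots AC^{\alpha_k}\one
=\int_0^1x^{\|\alpha_1\|}Ix^{\|\alpha_2\|}\cdots Ix^{\|\alpha_k\|}1\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Consider the system
\begin{equation*}
u_j'=j\,u_{j-1}\quad(1\le j\le p),\qquad v_i'=u^{\alpha_i}v_{i+1}\quad(1\le i\le k)
\end{equation*}
with zero initial data, where $u_0:=1$, $v_{k+1}:=1$ and $u^\alpha:=\prod_ju_j^{\alpha(j)}$. Its degree is at most $d$. The exact solution has $u_j(x)=x^j$, while the stage values of $u_j$ form the vector $h^jj!A^j\one$. Solving successively for $v_k,\dots,v_1$, we find that the numerical and the exact value of $v_1$ at $h$ are the two sides of \eqref{order}, multiplied by $h^{k+\sum_i\|\alpha_i\|}$. The exponent is at most $p$, so they agree.
\end{proof}

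\subsection{The spaces $V_K$ and the map $\pi$}
\mbox{}

A \emph{word} is an expression $C^{\alpha_1}A\cdots AC^{\alpha_k}\one$ with admissible $\alpha_i$, and its \emph{weight} is $k-1+\sum_i\|\alpha_i\|$. Its \emph{polynomial} is the integrand in \eqref{order}, whose degree equals the weight. Let $V_K\subset\C^s$ be spanned by the words of weight at most $K$, and let
\begin{equation*}
N:=\lfloor(p-1)/2\rfloor.
\end{equation*}

\begin{lemma}
There is a linear map $\pi\colon V_N\to\C[x]$ that sends each word of weight at most $N$ to its polynomial.
\end{lemma}

\begin{proof}
Suppose that a linear combination of such words vanishes in $\C^s$, and let $\varphi$ be the same combination of their polynomials. We apply $b^TA^l$ for $0\le l\le N$. Since $2N+1\le p$, Lemma \ref{Lorder} gives
\begin{equation*}
0=\int_0^1I^l\varphi\,dx=\int_0^1\frac{(1-x)^l}{l!}\,\varphi(x)\,dx.
\end{equation*}
As $\deg\varphi\le N$, this forces $\varphi=0$.
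\end{proof}

By construction, for $v\in V_K$ and admissible $\alpha$ with $K+1+\|\alpha\|\le N$,
\begin{equation}\label{inter}
C^\alpha Av\in V_{K+1+\|\alpha\|}\qquad\mbox{and}\qquad\pi(C^\alpha Av)=x^{\|\alpha\|}I\pi(v).
\end{equation}

\subsection{The algebra $\A_0$ and the spaces $U(K,t)$}
\mbox{}

The operators $x$ and $I$ satisfy $xI-Ix=I^2$, the relation of the Jordan plane. We set
\begin{equation*}
\A_k:=\bigoplus_{l\ge k}\C[x]\,I^l,\qquad\deg(x^rI^l):=r+l.
\end{equation*}
By Lemma \ref{Lapp}, the sum is direct, $\A_0$ is a graded algebra, and the $\A_k$ are two-sided ideals.

\medskip

For $1\le t\le s+1$, let $F_t\subset\C^s$ consist of the vectors whose first $t-1$ entries vanish. For \emph{levels} $0\le K\le N$ we define
\begin{equation*}
U(K,t):=\pi(V_K\cap F_t).
\end{equation*}
These spaces increase in $K$ and decrease in $t$. Since $\pi(A^k\one)=x^k/k!$, we have
\begin{equation}\label{ends}
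\dim U(K,1)=K+1,\qquad U(K,s+1)=\{0\}.
\end{equation}
The matrices $A$ and $C_j$ preserve $F_t$, which is our only use of triangularity. As $d\ge2$, we may take $C^\alpha=C_r$ or $C^\alpha=\textnormal{id}$ in \eqref{inter}. Since $x^rI^l=(x^rI)I^{l-1}$, it follows that
\begin{equation}\label{raise}
a\,U(K,t)\subset U(K+j,t)\qquad\mbox{for }a\in\A_1,\ \deg a\le j\le N-K.
\end{equation}
We call stage $i$ \emph{active at level $K$} if $U(K,i)\ne U(K,i+1)$.

\begin{lemma}\label{Lactive}
The quotient $U(K,i)/U(K,i+1)$ has dimension at most one. The levels at which $i$ is active form an interval, possibly empty. For any two levels in this interval, inclusion induces an isomorphism of the quotients.
\end{lemma}

\begin{proof}
As long as $V_K\cap F_i\subset F_{i+1}$, stage $i$ is not active. Let $K_0$ be the first level, if any, at which there is $v\in V_{K_0}\cap F_i$ outside $F_{i+1}$. For all $K\ge K_0$ we have $V_K\cap F_i=\C v+V_K\cap F_{i+1}$, so the quotient is spanned by $\pi(v)$. It vanishes exactly when $\pi(v)\in U(K,i+1)$, and this condition persists as $K$ grows.
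\end{proof}

\subsection{Quiet windows and the partial representation $\rho$}\label{Squiet}
\mbox{}

We fix an integer $\kappa\ge9$ and the integers
\begin{equation}\label{param}
\begin{aligned}
L&:=2^\kappa,&\qquad\theta&:=\max\{1,\lfloor(d-3)/2\rfloor\},\\
g&:=\theta L\kappa/16,&\qquad\lambda&:=4g^3+dL.
\end{aligned}
\end{equation}
Note that $d/6\le\theta\le d$. A \emph{window} is a non-empty set $[i,j):=\{i,\dots,j-1\}$ of consecutive stages. It is \emph{quiet at level $K$} if $K+\lambda\le N$ and each of its stages is active either at all or at none of the levels $K,\dots,K+\lambda$.

\medskip

Let $T=[t,t')$ be a window with at most $g$ stages that is quiet at level $K$. We set
\begin{equation*}
M:=U(K,t)/U(K,t'),
\end{equation*}
and denote by $M_i$ the image of $U(K,i)$, so that $M=M_t\supset\dots\supset M_{t'}=\{0\}$. Each step of this flag has dimension at most one, hence $\dim M\le g$. By Lemma \ref{Lactive}, for $0\le j\le\lambda$ the natural map
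\begin{equation}\label{ident}
M\to U(K+j,t)/U(K+j,t')
\end{equation}
is bijective on each step of the flag. It is therefore an isomorphism that identifies the two flags.

\medskip

By \eqref{raise} and \eqref{ident}, every $a\in\A_1$ with $\deg a\le\lambda$ induces an endomorphism $\rho(a)$ of $M$. It depends linearly on $a$ and preserves the flag. Moreover,
\begin{equation}\label{rhomult}
\rho(aa')=\rho(a)\rho(a')\qquad\mbox{if }\deg a+\deg a'\le\lambda.
\end{equation}
Indeed, for $\varphi\in U(K,t)$ we may write $a'\varphi=\varphi'+\psi$ with $\varphi'\in U(K,t)$ and $\psi\in U(K+\deg a',t')$, and then $a\psi\in U(K+\lambda,t')$.

\medskip

On $M_i/M_{i+1}$, the maps $\rho(I)$ and $\rho(xI)$ are scalars. Since $I^3=(xI)I-I(xI)$, the first scalar is zero.\footnote{This is why the diagonal entries of $A$ play no role.} Hence
\begin{equation}\label{nil}
\rho(I)M_i\subset M_{i+1}\qquad\mbox{and}\qquad\rho(I)^g=0.
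\end{equation}
We say that a flag-preserving endomorphism \emph{vanishes on} a window $J=[i,j)\subset T$ if it maps $M_i$ into $M_j$.

\subsection{The stages as points $\chi_i$}
\mbox{}

We introduce the vectors in $\C^{1+L}$
\begin{equation*}
\chi_i:=\big(1,(C_1)_{ii},\dots,(C_L)_{ii}\big),\qquad\gamma(x):=(1,x,\dots,x^L).
\end{equation*}
A polynomial $G\in\C[u_1,\dots,u_L]$ is regarded as a function of the last $L$ coordinates. In particular, on vectors with first coordinate $1$, a linear form on $\C^{1+L}$ is a polynomial of degree at most one. We write $\hat G(x):=G(\gamma(x))$.

\begin{lemma}\label{Lpoints}
Let $J\subset T$ be a window. If $\deg G\le d-1$ and $G(\chi_k)=0$ for all $k\in J$, then $\rho(\hat GI)$ vanishes on $J$.
\end{lemma}

\begin{proof}
Let $J=[i,j)$ and $v\in V_K\cap F_i$. Then $Av\in F_i$. The diagonal matrix $G(C_1,\dots,C_L)$ has zero entries at the positions in $J$, so it maps $Av$ into $F_j$. Its monomials are admissible and satisfy $1+\|\alpha\|\le dL\le\lambda$. By \eqref{inter}, we conclude that $\hat GI\pi(v)\in U(K+\lambda,j)$.
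\end{proof}

\section{The module structure}\label{Smod}

We keep the quiet window $T$ from Subsection \ref{Squiet}. In this section, and until the end of Subsection \ref{Scross}, we assume that
\begin{equation}\label{assume}
\rho(I^L)\ne0.
\end{equation}
We will see that this is impossible.

\subsection{From $\rho$ to a representation $\sigma$ of $\A_2$}
\mbox{}

The linear map $P\mapsto\rho(P(x+I)I)$ goes from the polynomials of degree at most $g^2$ to $\End(M)$, which has dimension at most $g^2$. Hence its kernel contains some $\mu\ne0$. By \eqref{id2} we have, for $k\ge2$,
\begin{equation*}
P\mu I^k=(PI)\,\big(\mu(x+I)I\big)\,I^{k-2},
\end{equation*}
so that by \eqref{rhomult}
\begin{equation}\label{mukills}
\rho(P\mu I^k)=0\qquad\mbox{whenever }k\ge2\mbox{ and }\deg(P\mu)+k\le\lambda.
\end{equation}
Let $\bar P$ denote the remainder of $P$ modulo $\mu$. We define a linear map $\sigma\colon\A_2\to\End(M)$, without any bound on the degree, by
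\begin{equation*}
\sigma(PI^k):=\left\{\begin{array}{cl}\rho(\bar PI^k)&\mbox{if }2\le k\le g\\0&\mbox{if }k>g\end{array}\right\}.
\end{equation*}

\begin{lemma}\label{Lsigma}
For $a,a'\in\A_2$ we have $\sigma(a)=\rho(a)$ if $\deg a\le\lambda$, and in general
\begin{equation*}
\sigma(aI)=\sigma(a)\rho(I),\qquad\sigma(aa')=\sigma(a)\sigma(a').
\end{equation*}
\end{lemma}

\begin{proof}
Let $a=PI^k$. The first claim follows from \eqref{mukills} if $k\le g$, and from $\rho(a)=\rho(PI)\rho(I)^{k-1}$ and \eqref{nil} if $k>g$. The second follows from \eqref{rhomult} if $k<g$. For $k\ge g$ both of its sides vanish, again by \eqref{nil}.

\medskip

For the third claim, let $a'=RI^l$. By \eqref{id1},
\begin{equation}\label{prod}
\sigma(aa')=\sum_{r\ge0}\tbinom{-k}{r}\,\sigma\big(PR^{(r)}I^{k+l+r}\big),
\end{equation}
and only terms with $r<g$ contribute. If $k>g$ or $l>g$, both sides of the claim vanish. Otherwise, note that the first $g-1$ derivatives of a multiple of $\mu^g$ are multiples of $\mu$. Hence both sides depend only on $P$ and $R$ modulo $\mu^g$, and we may assume that these have degree less than $g^3$. Then $\deg a+\deg a'\le2g^3+2g\le\lambda$, and we conclude by the first claim and \eqref{rhomult}.
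\end{proof}

\subsection{Localization at a root $c$}
\mbox{}

By \eqref{assume} we have $\sigma(I^L)\ne0$, so $\mu$ is not constant. For each root $c$ of $\mu$, choose a polynomial $\varepsilon_c$ that is congruent to $1$ modulo $(x-c)^{g^3}$, and to $0$ modulo $(x-c')^{g^3}$ for all other roots $c'$. The multiplicities of the roots are at most $g^2$. Hence, modulo $\mu$,
\begin{equation*}
\varepsilon_c^2\equiv\varepsilon_c,\qquad\sum_c\varepsilon_c\equiv1,\qquad\varepsilon_c^{(r)}\equiv0\quad\mbox{for }1\le r<g.
\end{equation*}
We set $\sigma_c(a):=\sigma(\varepsilon_ca)$. Then $\sum_c\sigma_c=\sigma$, and Lemma \ref{Lsigma} together with \eqref{prod} gives
\begin{equation}\label{sigmac}
\sigma_c(aI)=\sigma_c(a)\rho(I),\qquad\sigma_c(aa')=\sigma_c(a)\sigma_c(a').
\end{equation}
From now on we fix a root $c$ with $\sigma_c(I^L)\ne0$.

\subsection{The depth $\delta$ and the multiplicity $\nu$}
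\mbox{}

Let $J\subset T$ be a window. Its \emph{depth} $\delta(J)$ is the least $k\ge2$ such that $\sigma_c(PI^k)$ vanishes on $J$ for all polynomials $P$. By \eqref{sigmac}, the same vanishing holds for all larger $k$. In particular,
\begin{equation}\label{deep}
\delta(T)>L.
\end{equation}
The polynomials $R$ for which $\sigma_c(PRI^2)$ vanishes on $J$ for all $P$ form an ideal. It contains $(x-c)^{g^2}$, because $\mu$ divides $\varepsilon_c(x-c)^{g^2}$. It is therefore generated by a power $(x-c)^{\nu(J)}$, and we call $\nu(J)$ the \emph{multiplicity} of $J$.

\begin{lemma}\label{Ldepth}
Let $J\subset T$ be a window.

\medskip

i) If $r\ge3$ and $\delta(J)\ge2r+1$, then $J$ splits into two windows, each of depth at least $r$.

\medskip

ii) We have $\delta(J)\le2\nu(J)+4$.

\medskip

iii) If $\deg G\le d-1$ and $G(\chi_k)=0$ for all $k\in J$, then $(x-c)^{\nu(J)}$ divides $\hat G$.
\end{lemma}

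\begin{proof}
We start with \textit{i)}. A single stage has depth $2$, by \eqref{nil}. If a window $J_1$ is immediately followed by a window $J_2$, then
\begin{equation}\label{subadd}
\delta(J_1\cup J_2)\le\delta(J_1)+\delta(J_2),
\end{equation}
as we see from $\sigma_c(PI^{\delta(J_2)+\delta(J_1)})=\sigma_c(PI^{\delta(J_2)})\,\sigma_c(I^{\delta(J_1)})$. Let $J_1$ be the shortest initial part of $J$ of depth at least $r$. It has at least two stages. Removing the last one and using \eqref{subadd} gives $\delta(J_1)\le r+1$. Hence $J_2:=J\setminus J_1$ is not empty, and \eqref{subadd} gives $\delta(J_2)\ge r$.

\medskip

For \textit{ii)}, let $\nu=\nu(J)$ and $R=(x-c)^\nu$. Multiplying \eqref{id3} by $PI^2$ on the left and by $I^2$ on the right, we obtain
\begin{equation*}
\nu!\,PI^{2\nu+4}=\sum_{i=0}^\nu(-1)^i\tbinom{\nu}{i}\,(PI^{i+2})\,(RI^2)\,I^{\nu-i}.
\end{equation*}
We apply $\sigma_c$ and use \eqref{sigmac}. In each term, the factor $\sigma_c(RI^2)$ vanishes on $J$, and the other factors preserve the flag. Hence $\sigma_c(PI^{2\nu+4})$ vanishes on $J$.

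\medskip

For \textit{iii)}, let $P$ be arbitrary and let $R$ be the remainder of $\varepsilon_cP$ modulo $\mu$. The degree of $R\hat GI^2$ is at most $g^2+(d-1)L+2\le\lambda$. By Lemma \ref{Lsigma}, \eqref{id2} and \eqref{rhomult},
\begin{equation*}
\sigma_c(P\hat GI^2)=\rho(R\hat GI^2)=\rho(\hat GI)\,\rho\big(R(x+I)I\big).
\end{equation*}
This vanishes on $J$ by Lemma \ref{Lpoints}. So $\hat G$ belongs to the ideal that defines $\nu(J)$.
\end{proof}

\section{The matroid structure}\label{Smat}

\subsection{The excess $\Phi$}\label{Sexcess}
\mbox{}

For a set $S$ of stages, let $W(S)\subset\C^{1+L}$ be the span of $\{\chi_i\}_{i\in S}$, and let $\rk S:=\dim W(S)$. The \emph{excess} of a window $J$ is
\begin{equation*}
\Phi(J):=\max_{S\subset J}\big(|S|-\theta\,\rk S\big),
\end{equation*}
so that $0\le\Phi(J)\le|J|$. For $\theta=1$ it is the dimension of the space of linear dependencies among $\{\chi_i\}_{i\in J}$. Among the maximizers we choose one of largest cardinality and call it $S(J)$.

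\medskip

We use the Rado-Horn theorem \cite{Hor55,Rad62}: \emph{a finite family of vectors can be partitioned into at most $\theta$ linearly independent subfamilies if and only if every subfamily has cardinality at most $\theta$ times the dimension of its span.}

\begin{lemma}\label{Losc}
For every window $J\subset T$,
\begin{equation*}
\gamma^{(r)}(c)\in W(S(J))\qquad\mbox{for all }0\le r\le\nu(J)-2.
\end{equation*}
\end{lemma}

\begin{proof}
Write $S=S(J)$, and let $\ell$ be a linear form that vanishes on $W(S)$. It suffices to show that $\hat\ell=\ell\circ\gamma$ vanishes at $c$ to order at least $\nu(J)-1$. By the choice of $S$, every non-empty $S'\subset J\setminus S$ satisfies
\begin{equation}\label{sparse}
|S'|<\theta\big(\rk(S\cup S')-\rk S\big)\le\theta\,\rk S'.
\end{equation}
If $\theta=1$, this fails for singletons, so $S=J$. We then conclude by Lemma \ref{Ldepth} \textit{iii)} with $G=\ell$.

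\medskip

Now let $\theta\ge2$, so that $2\theta+2\le d-1$ by \eqref{param}. Set $z:=\gamma(c)$. By \eqref{sparse} and the Rado-Horn theorem, the vectors $\chi_i\ne z$ with $i\in J\setminus S$ can be partitioned into at most $\theta$ independent families.

We claim that each of these families is the union of two subfamilies whose spans do not contain $z$. This is clear if the family does not span $z$. Otherwise, expand $z$ in the family, pick a member with non-zero coefficient, and separate it from the rest. The rest does not span $z$, by independence. Neither does the chosen member, since it differs from $z$ and both have first coordinate $1$.

For each of the subfamilies, we choose a linear form that vanishes on it but not at $z$. The product $H$ of these forms has degree at most $2\theta$ and satisfies $\hat H(c)\ne0$. The polynomial
\begin{equation*}
G:=\ell\,H\,(u_1-c)
\end{equation*}
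has degree at most $d-1$ and vanishes at all $\chi_i$ with $i\in J$. Indeed, the first factor takes care of $i\in S$, the last one of $\chi_i=z$, and $H$ of the remaining points. By Lemma \ref{Ldepth} \textit{iii)}, $(x-c)^{\nu(J)}$ divides $\hat\ell\,\hat H\,(x-c)$, which is the desired statement.
\end{proof}

\begin{lemma}\label{Lexcess}
For every window $J\subset T$ and $4\le k\le\kappa$,
\begin{equation*}
\delta(J)\ge2^k-1\quad\Longrightarrow\quad\Phi(J)\ge\tfrac18\,\theta\,2^k(k-4).
\end{equation*}
\end{lemma}

\begin{proof}
We argue by induction in $k$. The case $k=4$ is $\Phi\ge0$. Let $4\le k<\kappa$ and $\delta(J)\ge2^{k+1}-1$. By Lemma \ref{Ldepth} \textit{i)}, $J$ splits into windows $J_1,J_2$ of depth at least $2^k-1$. By Lemma \ref{Ldepth} \textit{ii)}, their multiplicities are at least $2^{k-1}-2\ge2^{k-2}+1$.

Let $S_1=S(J_1)$ and $S_2=S(J_2)$. By Lemma \ref{Losc}, both $W(S_1)$ and $W(S_2)$ contain the vectors $\gamma^{(r)}(c)$ with $r<2^{k-2}$. These are linearly independent because $2^{k-2}\le L$. Hence
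\begin{equation*}
\rk(S_1\cup S_2)\le\rk S_1+\rk S_2-2^{k-2}.
\end{equation*}
Since $S_1$ and $S_2$ are disjoint, testing the definition of $\Phi(J)$ with their union gives
\begin{equation*}
\Phi(J)\ge\Phi(J_1)+\Phi(J_2)+\theta\,2^{k-2}\ge\tfrac18\,\theta\,2^{k+1}(k-3).\qedhere
\end{equation*}
\end{proof}

\subsection{Crossing a quiet window}\label{Scross}
\mbox{}

\begin{proposition}\label{Pcross}
If the window $[t,t')$ has at most $g$ stages and is quiet at level $K$, then
\begin{equation}\label{cross}
I^L\,U(K,t)\subset U(K+L,t').
\end{equation}
\end{proposition}

\begin{proof}
Let $T=[t,t')$. By \eqref{raise} and the isomorphism \eqref{ident} with $j=L$, the inclusion \eqref{cross} is equivalent to $\rho(I^L)=0$. If it fails, then \eqref{assume} holds. By \eqref{deep} we may apply Lemma \ref{Lexcess} to $T$ with $k=\kappa$. Since $\kappa>8$, we obtain the contradiction
\begin{equation*}
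g\ge|T|\ge\Phi(T)\ge\tfrac18\,\theta L(\kappa-4)>\tfrac1{16}\,\theta L\kappa=g.\qedhere
\end{equation*}
\end{proof}

Thus $g$ stages can be crossed at the price of only $L$ levels. The ratio $g/L=\theta\kappa/16$ will become the factor $d\log p$.

\subsection{Proof of Theorem \ref{main} \textit{ii)}}
\mbox{}

{\sc Step 1}. Choice of parameters. Let $d\le p^{1/6}$ and
\begin{equation*}
\kappa:=\big\lfloor\tfrac1{40}\log_2p\big\rfloor.
\end{equation*}
We take $p$ large, in a way that does not depend on $d$. Then $\kappa\ge9$ and $\kappa\ge\frac1{41}\log_2p$. By \eqref{param} we have $g\le dL\kappa\le\kappa\,p^{1/6+1/40}$. Also $dL\le6\theta L=96g/\kappa\le g^3$, so that $\lambda\le5g^3$. Hence, for large $p$,
\begin{equation}\label{small}
\lambda g^2\le5\,\kappa^5p^{23/24}<p/8.
\end{equation}
Since $\theta\kappa p/256\ge d\,p\log_2p/(6\cdot41\cdot256)>2^{-16}d\,p\log_2p$, it suffices to derive a contradiction from
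\begin{equation}\label{few}
s\le\frac{\theta\kappa p}{256}=\frac{g\,p}{16L}.
\end{equation}

\medskip

{\sc Step 2}. Most windows are quiet. We partition the stages into consecutive windows $T_w=[t_w,t_{w+1})$ for $w=1,\dots,n$, where $t_1=1$ and $t_{n+1}=s+1$. All of them have $g$ stages, except that the last may have fewer. For an integer $\Lambda\in[p/8,p/4]$ we define the levels
\begin{equation*}
K_w:=\Lambda+(w-1)L.
\end{equation*}
By \eqref{few} we have $(n-1)L\le p/16$. Together with \eqref{small}, this gives $K_w+\lambda\le7p/16\le N$ for all $w\le n$.

We claim that $\Lambda$ can be chosen such that $T_w$ is quiet at level $K_w$ for all but at most $\lambda g$ values of $w$. By Lemma \ref{Lactive}, a stage switches between being active and being inactive at most twice as the level increases. Hence a given stage $i\in T_w$ violates the quietness condition at level $K_w$ for at most $2\lambda$ values of $\Lambda$. There are at least $p/9$ values of $\Lambda$. On average over them, the number of windows that are not quiet is thus at most
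\begin{equation*}
\frac{18\lambda s}{p}\underset{\eqref{few}}{\le}\frac{18\lambda g}{16L}\le\lambda g.
\end{equation*}
This proves the claim, and we fix such a $\Lambda$.

\medskip

{\sc Step 3}. Crossing all windows. We inductively define subspaces $E_w\subset U(K_w,t_w)$, starting from $E_1:=U(\Lambda,1)$, by
\begin{equation*}
E_{w+1}:=\left\{\begin{array}{cl}I^LE_w&\mbox{if $T_w$ is quiet at level $K_w$}\\E_w\cap U(K_w,t_{w+1})&\mbox{otherwise}\end{array}\right\}.
\end{equation*}
In both cases $E_{w+1}\subset U(K_{w+1},t_{w+1})$; in the first case this is Proposition \ref{Pcross}. In the first case the dimension is preserved, because $I$ is injective. In the second case it drops by at most $g$, by Lemma \ref{Lactive}. Therefore, by \eqref{ends}, Step 2 and \eqref{small},
\begin{equation*}
\dim E_{n+1}\ge\Lambda+1-\lambda g^2>0.
\end{equation*}
On the other hand, $E_{n+1}\subset U(K_{n+1},s+1)=\{0\}$ by \eqref{ends}. This contradiction shows that \eqref{few} is false, and completes the proof.\qed

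\appendix

\section{}

We collect the identities for multiplication and integration on $\C[x]$ that were used above.

\begin{lemma}\label{Lapp}
The operators $x^rI^k$ with $r,k\ge0$ are linearly independent. For every polynomial $R$ and all $k\ge0$,
\begin{align}
I^kR&=\sum_{r\ge0}\tbinom{-k}{r}R^{(r)}I^{k+r},\label{id1}\\
R(x)\,I&=I\,R(x+I),\label{id2}\\
I^kR^{(k)}I^k&=\sum_{i=0}^k(-1)^i\tbinom{k}{i}I^iR\,I^{k-i}.\label{id3}
\end{align}
\end{lemma}

\begin{proof}
The operator $x^rI^k$ maps $x^n$ to $\frac{n!}{(n+k)!}x^{n+r+k}$. The coefficients $\frac{n!}{(n+k)!}$ decay at different rates in $n$ for different $k$, which gives the independence.

For $\varphi\in\C[x]$, the polynomial $RI\varphi$ vanishes at $0$ and has derivative $R\varphi+R'I\varphi$. Hence
\begin{equation}\label{parts}
RI-IR=IR'I.
\end{equation}
Iterating $IR=RI-(IR')I$ gives \eqref{id1} for $k=1$. The general case follows by induction, using $\binom{-k-1}{r}=\sum_{i\le r}(-1)^{r-i}\binom{-k}{i}$. For $R=x$, \eqref{parts} reads $xI=I(x+I)$, and \eqref{id2} follows by iteration. Finally, let $\Theta_k$ denote the left-hand side of \eqref{id3}. Applying \eqref{parts} to $R^{(k)}$ gives $\Theta_{k+1}=\Theta_kI-I\Theta_k$, so that \eqref{id3} follows by induction.
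\end{proof}

\end{document}
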